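\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global regularity with Soret and Dufour effects]{Global classical solutions
to Maxwell--Stefan--Fourier systems for binary mixtures with Soret and Dufour
effects of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Maxwell--Stefan--Fourier equations for a binary mixture with Onsager-symmetric
Soret and Dufour effects are shown to have a unique global classical solution, which
converges exponentially fast to equilibrium. There is no restriction on the space
dimension, the size of the initial data, or the size of the thermal diffusion factor.
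The admissible heat conductivities include all increasing power laws and the law
$1+\theta^2$. The diffusion matrix is full, and the temperature does not obey the
usual maximum principle. The proof rests on the observation that the two families of
integral curves of its eigenvectors are convex on complementary parts of the state
space. This yields a positive lower bound for the temperature and a Liouville theorem.
Hot spots are excluded by an iteration on two time scales. For constant heat
conductivity, it is shown that a singularity can form only if the temperature
becomes unbounded.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a fluid mixture, a temperature gradient drives a mass flux (Soret effect) and a
concentration gradient drives a heat flux (Dufour effect). If both effects are kept,
the balance laws form a strongly coupled parabolic system. Helmer and J\"ungel
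\cite{HeJu21} used the entropy structure of such Maxwell--Stefan--Fourier systems to
construct global weak solutions. The entropy does not tell whether solutions are
unique, whether they remain smooth, or whether the temperature stays away from zero
and infinity. We answer these questions for smooth evolutions of a binary mixture.
To our knowledge, this is the first global regularity result for large data that
allows for both cross effects without a smallness condition on the coupling.

\subsection{Model equations}

The mass fraction $c(x,t)$ of the first species and the temperature $\theta(x,t)$ solve
\begin{align}
  & \pa_t c+\diver J=0, && J=-\na c-\alpha m(c)\na\log\theta, \label{1.eq1}\\
  & \pa_t\theta+\diver J_e=0, && J_e=-\kappa(\theta)\na\theta+\alpha\theta J
  \label{1.eq2}
\end{align}
in a bounded domain $\Omega\subset\R^d$. Here $m(c)=c(1-c)$, the constant
$\alpha\neq0$ is the thermal diffusion factor, and $\kappa$ is the heat conductivity.
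The container is closed and insulated:
\begin{equation}\label{1.bic}
  J\cdot\nu=J_e\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad
  (c,\theta)(\cdot,0)=(c^0,\theta^0)\quad\mbox{in }\Omega.
\end{equation}
The equations are derived in Section \ref{sec.model}. With $u=(c,\theta)$, they read
\begin{equation}\label{1.A}
  \pa_t u=\diver(A(u)\na u),\qquad
  A(u)=\begin{pmatrix}1&\alpha m/\theta\\ \alpha\theta&\kappa+\alpha^2m\end{pmatrix},
\end{equation}
and the boundary conditions are equivalent to $\pa_\nu u=0$. Exchanging the two
species changes the sign of $\alpha$, so we assume in all proofs that $\alpha>0$.

\subsection*{Notation}

We set $\ell=\log\theta$ and $\mathcal S=(0,1)\times(0,\infty)$. For
$x\in\overline\Omega$, let $B_r=B_r(x)=\{y\in\Omega:|y-x|<r\}$ and
$Q_r=Q_r(x,t)=B_r(x)\times(t-r^2,t]$. The symbol $\fint$ denotes an average, and
$$
  E(v;Q)=\fint_Q\bigg|v-\fint_Q v\bigg|^2,\qquad
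  G(Q_r)=r^{-d}\int_{Q_r}\big(|\na c|^2+|\na\ell|^2\big)dxdt.
$$

\subsection{Mathematical ideas}

The entropy inequality bounds $\na c$ and $\na\ell$ in $L^2$, which is too weak for
regularity in every dimension. We use three further ingredients.

The first one is geometric. In $\mathcal S$, the matrix $A$ has eigenvalues
$\lambda_-<\lambda_+$. The integral curves of the eigenvectors are graphs
$\theta=g(c)$, increasing for $\lambda_+$ and decreasing for $\lambda_-$. Where such a
curve is strictly convex, a suitable function of $u$ is a supersolution to a
{\em scalar} parabolic equation. In general, the curvature changes sign in both families.
We show, however, that $\mathcal S$ splits into a left part, where the decreasing curves
are convex, and a right part, where the increasing curves are convex. This holds for
every $\alpha$. Joining two such arcs gives a V-shaped barrier and hence a lower bound
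for $\theta$.

The second ingredient is a Liouville theorem. It follows from the splitting that
every compact subset of $\mathcal S$ is touched from below by a curve that is strictly
convex at all contact points. We apply this to the range of a bounded ancient solution.
The weak Harnack inequality then forces the solution onto the curve at large scales,
where the system reduces to a scalar equation. A separate argument keeps the range away
from $c=0$ and $c=1$, where the eigenvalues may coincide.

Convex barriers give no upper bound for $\theta$, and the third ingredient deals with
this point. Near a large maximum $\Theta$ of the temperature, heat diffuses
$\kappa(\Theta)$ times faster than mass. We measure the oscillation of $\theta$ on
cylinders adapted to the fast time scale and the oscillation of $c$ on cylinders
adapted to the slow one. The two quantities satisfy a coupled recursion, which
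contracts if $\Theta$ is large. This shows that the hot region cannot be small,
contradicting the conservation of energy.

\subsection{State of the art}

For isothermal Maxwell--Stefan systems, local classical solutions were obtained in
\cite{Bot11} and global weak solutions in \cite{JuSt13}. Partial regularity of weak
solutions was proved in \cite{BRZ22}. Global strong solutions are recent: Bothe
obtained them for additive friction coefficients \cite{Bot26a}, for ternary mixtures
\cite{Bot26b}, and for the affine Darken class \cite{Bot26c}. The ternary system has
two independent unknowns, like \eqref{1.A}, and \cite{Bot26b} is the closest
isothermal counterpart of our result.

Less is known in the non-isothermal case. A local well-posedness result is given in
\cite{HuSa18}. Global weak solutions with Soret and Dufour terms were constructed in
\cite{HeJu21} for any number of species and for conductivities comparable to
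$1+\theta^2$. Weak solutions to further non-isothermal Maxwell--Stefan systems are
studied in \cite{Geo26,GeJu24}; the paper \cite{GeJu24} also proves weak--strong
uniqueness. Weak and renormalized solutions to energy-reaction-diffusion systems are
constructed in \cite{FHKM22}. These works do not address global regularity.

Several of our tools are borrowed. Convexity of the level sets of Riemann invariants is
the criterion for invariant regions of Chueh, Conley, and Smoller \cite{CCS77}, and
exponentials of Riemann invariants go back to Lax \cite{Lax71}. Regularity under a
small-oscillation condition is due to Giaquinta and Struwe \cite{GiSt82}. Scalar
functions of the solution were used to prove full regularity for other strongly coupled
systems by Wiegner \cite{Wie92} and by Le and Nguyen \cite{LeNg06}. Our regularized
entropy is a variant of the glued entropy of \cite{BRZ22}, and the logarithmic estimate
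in Step 6 below is Moser's \cite{Mos64}. The new points are the convexity structure of
\eqref{1.A}, its use for arbitrary compact ranges, and the upper bound for the
temperature.

\subsection{Main results}

Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] {\em Domain:} $\Omega\subset\R^d$ ($d\ge1$) is a bounded domain with smooth
boundary.
\item[(H2)] {\em Data:} $c^0,\theta^0\in W^{1,p}(\Omega)$ for some $p>\max\{d,2\}$,
$0\le c^0\le1$ and $\theta^0>0$ in $\overline\Omega$, and $0<\fint_\Omega c^0<1$.
\item[(H3)] {\em Structure of the conductivity:} $\kappa\in C^\infty((0,\infty))$ is
positive and nondecreasing, and $\theta\kappa'(\theta)\to0$ as $\theta\to0$. There is a
nonnegative function $\gamma\in C^1((0,\infty))$ such that
$0\le\theta\gamma'\le2(\kappa-1)_+$ and
$$
  \gamma\min\{1,\kappa\}-|\kappa-1|\le\theta\kappa'
  \le\gamma\max\{1,\kappa\}+|\kappa-1|\quad\mbox{for all }\theta>0.
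$$
\item[(H4)] {\em Growth of the conductivity:}
$\int_1^\infty d\theta/(\theta\kappa(\theta))<\infty$ and
$\limsup_{\theta\to\infty}\theta\kappa'/\kappa<\infty$.
\end{itemize}

None of these conditions involves $\alpha$. Hypotheses (H3)--(H4) hold for
$\kappa=\kappa_0+\kappa_1\theta^\beta$ with arbitrary $\kappa_1>0$ in each of the
following cases (see Proposition \ref{prop.ex}):
$$
  \kappa_0=0,\ \beta>0;\qquad \kappa_0\ge0,\ 0<\beta\le1;\qquad
  \kappa_0\ge1,\ 0<\beta\le2.
$$
Thus all increasing power laws are admissible, and so is the model law $1+\theta^2$
of \cite{HeJu21}.

\begin{theorem}[Global classical solutions]\label{thm.main}
Let $\alpha\neq0$ be arbitrary and let (H1)--(H4) hold. Then
\eqref{1.eq1}--\eqref{1.bic} has a unique solution
$$
  (c,\theta)\in C^0([0,\infty);W^{1,p}(\Omega))\cap
  C^\infty(\overline\Omega\times(0,\infty)).
$$
It satisfies $0<c<1$ in $\overline\Omega\times(0,\infty)$. There are positive constants
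$\theta_-$, $\theta_+$, $C$, and $\varpi$ such that $\theta_-\le\theta\le\theta_+$ in
$\overline\Omega\times[0,\infty)$ and, for $t\ge1$,
$$
  \|\na u(t)\|_{L^\infty(\Omega)}\le C,\qquad
  \Big\|u(t)-\fint_\Omega u(0)\Big\|_{L^\infty(\Omega)}\le Ce^{-\varpi t}.
$$
\end{theorem}

A constant conductivity satisfies (H3) with $\gamma=0$, but not (H4). In this case we
obtain a conditional result.

\begin{theorem}[Regularity criterion]\label{thm.crit}
Let $\alpha\neq0$ be arbitrary and let (H1)--(H3) hold. Then the temperature of the
maximal classical solution to \eqref{1.eq1}--\eqref{1.bic} has a positive lower bound.
If it is also bounded from above, the solution is global and all conclusions of
Theorem \ref{thm.main} hold.
\end{theorem}

We do not know whether the temperature can become unbounded when $\kappa$ is constant.
Mixtures with more than two species are covered only in the special situation of
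Remark \ref{rem.n}.

Section \ref{sec.model} contains the modeling and the examples. The two theorems are
proved in Sections \ref{sec.main} and \ref{sec.crit}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modeling}\label{sec.model}

As in \cite{HeJu21}, the mixture is ideal, its components have equal molar masses, the
barycentric velocity vanishes, and the heat capacity equals one. We take the total
density equal to one. The mass fractions $c_1,\ldots,c_n$ satisfy
$\pa_tc_i+\diver J_i=0$ with $\sum_iJ_i=0$. The Maxwell--Stefan relations with thermal
diffusion and the corresponding energy flux are \cite{Gio99,GrMa62}
\begin{equation}\label{2.MS}
\begin{aligned}
  \na c_i+c_i(\alpha_i-\bar\alpha)\na\log\theta
  &=-\sum_{j=1}^nb_{ij}(c_jJ_i-c_iJ_j),\\
  J_e&=-\kappa(\theta)\na\theta+\theta\sum_{i=1}^n\alpha_iJ_i,
\end{aligned}
\end{equation}
where $\bar\alpha=\sum_j\alpha_jc_j$. We assume that the $\alpha_i$ and the friction
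coefficients $b_{ij}=b_{ji}>0$ are constant. Let $n=2$, $c=c_1$, and
$\alpha=\alpha_1-\alpha_2$, and scale time in such a way that $b_{12}=1$. This gives
\eqref{1.eq1}--\eqref{1.eq2}. In these units, $\kappa$ is the Lewis number.

The Fick--Onsager form of the fluxes is
$$
  \begin{pmatrix}J\\ J_e\end{pmatrix}
  =-\begin{pmatrix}m&\alpha\theta m\\ \alpha\theta m&\theta^2(\kappa+\alpha^2m)
  \end{pmatrix}
  \na\begin{pmatrix}\log(c/(1-c))\\ -1/\theta\end{pmatrix},
$$
and the entropy production equals $|J|^2/m+\kappa|\na\ell|^2$. The matrix is symmetric,
in accordance with Onsager's reciprocal relations. In \cite{HeJu21}, the Dufour term
carries the opposite sign, so that the cross terms cancel in the entropy production. We
treat only the symmetric coupling.

\begin{proposition}\label{prop.ex}
Let $\kappa=\kappa_0+\kappa_1\theta^\beta$ with $\kappa_0\ge0$ and $\kappa_1,\beta>0$.
Then (H4) holds. Hypothesis (H3) holds if {\rm (i)} $\kappa_0\le\min\{1,1/\beta\}$, or
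{\rm (ii)} $\kappa_0\ge\max\{1,\beta\}$, or {\rm (iii)} $\kappa_0\ge1$ and
$1\le\beta\le2$.
\end{proposition}

\begin{proof}
Only the conditions involving $\gamma$ need to be checked. We have
$\theta\kappa'=\beta(\kappa-\kappa_0)$.

In case (i), let $\gamma=\beta(1-\kappa_0)$. Then
$\theta\kappa'=\gamma+\beta(\kappa-1)$ and $0<\beta\le1+\gamma$. Hence $\theta\kappa'$
lies between $\gamma$ and $\gamma\kappa+\kappa-1$, which gives both inequalities.

In case (ii), let $\gamma=(\beta-1)_+$. Then $\gamma-(\kappa-1)\le0$ and
$\beta(\kappa-\kappa_0)\le(1+\gamma)(\kappa-1)\le\gamma\kappa+\kappa-1$.

In case (iii), let $x=\kappa_1\theta^\beta\le\kappa-1$ and $\gamma=(\beta-1)x$. Then
$\theta\gamma'=\beta(\beta-1)x\le2x$ and
$\gamma\le\theta\kappa'=\gamma+x\le\gamma\kappa+\kappa-1$.
\end{proof}

\begin{remark}\label{rem.n}\rm
Suppose that only the first of $n$ species is subject to thermal diffusion,
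$\alpha_1=\alpha$ and $\alpha_i=0$ for $i\ge2$, and that $b_{1i}=1$ and $b_{ij}=b>0$
for $i,j\ge2$. By \eqref{2.MS}, $(c,\theta)=(c_1,\theta)$ solves
\eqref{1.eq1}--\eqref{1.eq2}, and the ratios $y_i=c_i/(1-c)$ solve the linear equations
$$
  (1-c)\pa_ty_i-J\cdot\na y_i=\diver\bigg(\frac{1-c}{c+b(1-c)}\na y_i\bigg),
  \quad i\ge2.
$$
Thus Theorem \ref{thm.main} yields global classical solutions for these mixtures if the
data are smooth, positive, and compatible with the boundary conditions.
\qed
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

We start from the maximal classical solution and bound $\theta$ from below
(Steps 2--3), $\theta$ from above (Steps 4--5), and finally $\na u$ (Steps 6--7).

\medskip
{\em Step 1: local solution and linear estimates.}
We have $\det A=\kappa$ and $\operatorname{tr}A=1+\kappa+\alpha^2m$. Hence the
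eigenvalues of $A$ have positive real parts in the open set
$\mathcal U=\{\theta>0,\ 1+\alpha^2m(c)>0\}$, which contains $[0,1]\times(0,\infty)$.
By Amann's theorem \cite{Ama90}, there is a unique maximal solution
$u\in C^0([0,T^*);W^{1,p}(\Omega))\cap C^\infty(\overline\Omega\times(0,T^*))$ with
values in $\mathcal U$. Moreover, $T^*=\infty$ if $u$ is bounded in $W^{1,p}(\Omega)$
and stays in a compact subset of $\mathcal U$.

The integrals of $c$ and $\theta$ are conserved. Both $w=c$ and $w=1-c$ solve a linear
equation
\begin{equation}\label{3.lin}
  \pa_tw=\diver(\na w+wb)
\end{equation}
with no-flux conditions, where $b=\alpha(1-c)\na\ell$ and $b=-\alpha c\na\ell$,
respectively. Since $b\in C^0([0,T^*);L^p(\Omega))$ with $p>d$, both functions stay
nonnegative. The strong maximum principle and Hopf's lemma give $0<c<1$ in
$\overline\Omega$ for $t>0$. After a small shift in time, we may therefore assume that
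$u$ is smooth on $\overline\Omega\times[0,T^*)$ with values in $\mathcal S$.

In the local estimates below, the radii are smaller than a constant depending on
$\Omega$, and no-flux conditions hold on $\pa\Omega$. These estimates are also valid in
$\R^d$, for all radii.

We use the weak Harnack inequality \cite{Mos64,Tru68}, which extends to the boundary by
flattening and reflection. Let $a$ be measurable with $0<a_0\le a\le a_1$, and let
$w\ge0$ be a weak supersolution to $\pa_tw=\diver(a\na w)$ in $Q_{2r}(x,t)$. Then, for
$0<\sigma<1$,
\begin{equation}\label{3.harnack}
  \fint_{B_r\times(t-r^2,t-\sigma r^2)}w
  \le C_\sigma\operatorname*{ess\,inf}_{B_r\times(t-\sigma r^2/2,t)}w.
\end{equation}
In particular, bounded weak solutions to this equation in $\R^d\times(-\infty,0)$ are
constant.

Define $q\in(1,2)$ by $1/q=1/2+1/(d+2)$.

\begin{lemma}\label{lem.lin}
Let $\bar A$ belong to a fixed compact set of constant matrices with real positive
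eigenvalues. Let $v$, $N$, $g$ be smooth and solve
$\pa_tv=\diver(\bar A\na v+\na N+g)$ in $Q_r$, with vanishing total flux through
$\pa\Omega$. Then, for $0<\tau\le1/2$,
$$
  E(v;Q_{\tau r})\le C\tau^2E(v;Q_r)
  +C\tau^{-d-2}\bigg(\fint_{Q_r}|N|^2+r^2\Big(\fint_{Q_r}|g|^q\Big)^{2/q}\bigg).
$$
\end{lemma}

\begin{proof}
An orthogonal change of the unknowns makes $\bar A$ triangular, so the estimates for
the scalar heat equation carry over to $\pa_t-\bar A\Delta$. Let $I$ be the time
interval of $Q_r$. For $\psi\in L^2(\Omega\times I)$, let $\phi$ solve
$\pa_t\phi+\bar A^\top\Delta\phi=\psi$ with $\pa_\nu\phi=0$ and zero final datum. Then
$\na\phi$ is bounded by $C\|\psi\|_{L^2}$ in $L^\infty(I;L^2)$, and so is $D^2\phi$ in
$L^2(\Omega\times I)$. The Gagliardo--Nirenberg inequality gives
$\|\na\phi\|_{L^{2+4/d}}\le C\|\psi\|_{L^2}$, and $2+4/d$ is the exponent dual to $q$.
Therefore,
$$
  \int_{\Omega\times I}v_2\cdot\psi=\int_{Q_r}(g:\na\phi-N\cdot\Delta\phi)
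$$
defines a function $v_2$ with
$\|v_2\|_{L^2}\le C(\|N\|_{L^2(Q_r)}+\|g\|_{L^q(Q_r)})$. The difference $v_1=v-v_2$
solves $\pa_tv_1=\bar A\Delta v_1$ in $Q_r$ with Neumann conditions on $\pa\Omega$. The
local derivative estimates for the heat equation yield
$E(v_1;Q_{\tau r})\le C\tau^2E(v_1;Q_r)$. Adding the two contributions proves the claim.
\end{proof}

{\em Step 2: convexity of the integral curves.}
The eigenvalues of $A$ solve
\begin{equation}\label{3.char}
  (\lambda-1)(\lambda-\kappa)=\alpha^2m\lambda.
\end{equation}
They are real and positive for $0\le c\le1$. In $\mathcal S$, they are smooth and satisfy
\begin{equation}\label{3.order}
  0<\lambda_-<\min\{1,\kappa\}\le\max\{1,\kappa\}<\lambda_+,\qquad
  \lambda_+\lambda_-=\kappa.
\end{equation}
The eigenvectors are $e_\pm=(1,\theta s_\pm)$, where
\begin{equation}\label{3.s}
  s_\pm=\frac{\lambda_\pm-1}{\alpha m}=\frac{\alpha}{1-\lambda_\mp},\qquad s_-<0<s_+.
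\end{equation}
A {\em $\pm$-curve} is the graph of a maximal solution to $g'=g\,s_\pm(c,g)$. The
logarithmic slopes $s_\pm$ are bounded on every set of the form
$[\eps,1-\eps]\times(0,\theta_1]$. The splitting of $\mathcal S$ is described by
$$
  \chi(c,\theta)=\alpha m'(c)-\gamma(\theta)=\alpha(1-2c)-\gamma(\theta).
$$

\begin{lemma}\label{lem.convex}
Along a $\pm$-curve,
\begin{equation}\label{3.curv}
  g''=\frac{g\,s_\pm^2}{\lambda_+-\lambda_-}
  \Big(\lambda_+-\lambda_-\pm\big(\theta\kappa'-\alpha m'\lambda_\mp\big)\Big).
\end{equation}
Consequently, $g''>0$ for $+$-curves at the points where $\chi\le0$, and for $-$-curves
at the points where $\chi\ge0$. The function $\chi$ is nonincreasing in $\theta$, and it
decreases along the curves of both families as $c$ increases.
\end{lemma}

\begin{proof}
Write $s=s_\pm$, $\lambda=\lambda_\pm$, and $\tilde\lambda=\lambda_\mp$, and let $d/dc$
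be the derivative along the curve. The second formula in \eqref{3.s} gives
$$
  g''=g\Big(s^2+\frac{ds}{dc}\Big)
  =gs^2\Big(1+\frac1\alpha\frac{d\tilde\lambda}{dc}\Big).
$$
We differentiate $\tilde\lambda^2-(1+\kappa+\alpha^2m)\tilde\lambda+\kappa=0$ and use
$d\kappa/dc=\theta\kappa's$ and $(\tilde\lambda-1)s=-\alpha$:
$$
  (\tilde\lambda-\lambda)\frac{d\tilde\lambda}{dc}
  =(\tilde\lambda-1)\theta\kappa's+\alpha^2m'\tilde\lambda
  =-\alpha\big(\theta\kappa'-\alpha m'\tilde\lambda\big).
$$
This proves \eqref{3.curv}.

By \eqref{3.order}, $\lambda_+-\lambda_->|\kappa-1|$. If $\alpha m'\le\gamma$, the
bracket in \eqref{3.curv} with the upper sign exceeds
$|\kappa-1|+\theta\kappa'-\gamma\min\{1,\kappa\}$. If $\alpha m'\ge\gamma$, the bracket
with the lower sign exceeds $|\kappa-1|-\theta\kappa'+\gamma\max\{1,\kappa\}$. Both
expressions are nonnegative by (H3).

Finally, $d\chi/dc=-2\alpha-\theta\gamma's_\pm$. This is negative for $s_+$. It is also
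negative for $s_-=-\alpha/(\lambda_+-1)$, because
$\theta\gamma'\le2(\kappa-1)_+<2(\lambda_+-1)$.
\end{proof}

\begin{lemma}\label{lem.super}
Fix one of the two signs. Let $\mathcal K\subset\mathcal S$ be a compact set on which
the $\pm$-curves satisfy $g''>0$. Let $z$ be smooth near $\mathcal K$, constant along
the $\pm$-curves, and such that $\pa_\theta z>0$. If $k$ is large enough, then for every
smooth solution $u$, the function $w=-\exp(-kz(u))$ satisfies
$$
  \pa_tw\ge\diver(\lambda_\mp(u)\na w)
$$
at all points where $u\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $\eta=-e^{-kz}$. Since $Dz\,e_\pm=0$, we have $Dz\,e_\mp\neq0$ and
$D\eta\,A=\lambda_\mp D\eta$. Hence
$$
  \pa_tw-\diver(\lambda_\mp\na w)=-\sum_{i=1}^dD^2\eta(\pa_iu,A\pa_iu).
$$
Differentiating $z(c,g(c))=\mathrm{const}$ twice gives
$-D^2z(e_\pm,e_\pm)=g''\pa_\theta z>0$. For $\xi=\xi_1e_\pm+\xi_2e_\mp$, it follows that
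$$
  -k^{-1}e^{kz}D^2\eta(\xi,A\xi)\ge\lambda_\pm g''\pa_\theta z\,\xi_1^2
  -C|\xi_1\xi_2|+\big(k\lambda_\mp(Dz\,e_\mp)^2-C\big)\xi_2^2,
$$
where $C$ is independent of $k$. This is nonnegative on $\mathcal K$ for large $k$.
\end{proof}

\begin{lemma}\label{lem.touch}
Let $\mathcal K\subset\mathcal S$ be compact and nonempty. For at least one of the two
signs, there is a function $z$ with the following properties. It is smooth near
$\mathcal K$, each of its level sets lies on a single $\pm$-curve, $\pa_\theta z>0$, and
$g''>0$ at every minimum point of $z|_{\mathcal K}$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset(\eps,1-\eps)\times(0,\infty)$. Define $z_+(P)$ as the temperature
at which the $+$-curve through $P$ meets the line $c=\eps$, and $z_-(P)$ as the
temperature at which the $-$-curve through $P$ meets the line $c=1-\eps$. In both cases
the curve is followed downwards, so its logarithmic slope stays bounded. Thus $z_\pm$
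are well defined and smooth, and $\pa_\theta z_\pm>0$.

Suppose that the claim fails for both functions. By Lemma \ref{lem.convex}, there are
minimum points $P^\pm=(c^\pm,\theta^\pm)$ of $z_\pm|_{\mathcal K}$ such that
$\chi(P^-)<0<\chi(P^+)$.

If $c^-\le c^+$, we follow the $-$-curve from $P^-$ to the line $c=c^+$ and arrive at a
point $P$ with $\chi(P)<0$. Since $z_-(P^+)\ge z_-(P)$, the point $P^+$ lies on or above
$P$. Hence $\chi(P^+)<0$, a contradiction.

If $c^->c^+$, then $z_+(P^-)\ge z_+(P^+)$ implies that $\theta^->\theta^+$, because the
$+$-curves are increasing. Likewise, $z_-(P^+)\ge z_-(P^-)$ implies that
$\theta^+>\theta^-$. This is again a contradiction.
\end{proof}

{\em Step 3: lower bound for the temperature.}

\begin{proposition}\label{prop.low}
There exists $\theta_->0$ such that $\theta\ge\theta_-$ in
$\overline\Omega\times[0,T^*)$.
\end{proposition}

\begin{proof}
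Let $\kappa_0$ and $\gamma_0$ be the limits of $\kappa$ and $\gamma$ as $\theta\to0$.
For small $\theta_*>0$, we construct a graph $\theta=g(c)$ with $\inf g>0$ that consists
of one or two arcs of $\pm$-curves on which $g''>0$. If an arc escapes to
$\theta=\infty$, we set $g=\infty$ beyond that point.

{\em Case 1: $\gamma_0<\alpha$.} Let $c_*=(1-\gamma(\theta_*)/\alpha)/2$, so that
$\chi(c_*,\theta_*)=0$. Starting at $(c_*,\theta_*)$, we follow the $+$-curve to the
right and the $-$-curve to the left. By Lemma \ref{lem.convex}, $\chi\le0$ on the first
arc and $\chi\ge0$ on the second one. Thus $g''>0$ on both arcs, and $g\ge\theta_*$.

If $\gamma_0\ge\alpha$, then $\chi<0$ in $\mathcal S$, so all $+$-curves satisfy
$g''>0$. Moreover, the limit $\theta\to0$ in (H3) shows that $\kappa_0\neq1$. We set
$c_*=1/2$ in the two remaining cases.

{\em Case 2: $\gamma_0\ge\alpha$ and $\kappa_0<1$.} We take the whole $+$-curve through
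$(c_*,\theta_*)$, where $\kappa(\theta_*)<1$. To the left of $c_*$, we have
$s_+\le\alpha/(1-\kappa(\theta_*))$ by \eqref{3.order}--\eqref{3.s}. Hence $\inf g>0$.

{\em Case 3: $\gamma_0\ge\alpha$ and $\kappa_0>1$.} We take two arcs starting at
$(c_*,\theta_*)$, as in Case 1. Since $|s_-|\le\alpha/(\kappa_0-1)$, the left arc stays
below $C\theta_*$. For small $\theta_*$, we therefore have
$\theta\kappa'\le\kappa-1$ and $m'\ge0$ on this arc, and \eqref{3.curv} gives $g''>0$.

In all cases, $c_*$ stays in a compact subset of $(0,1)$ as $\theta_*\to0$. By the bound
for the logarithmic slopes, $g\to0$ locally uniformly in $(0,1)$. We can thus fix
$\theta_*$ such that $\theta>g(c)$ in $\overline\Omega$ at time zero.

Suppose that $u$ touches the graph for the first time at $(x_1,t_1)$. Choose an arc
containing $u(x_1,t_1)$ and, near this state, a function $z$ as in Lemma
\ref{lem.super} that vanishes on the arc. Near this state, $z>0$ above the graph. This
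is also true at the corner, where $g$ is locally the maximum of the two curves. In a
small cylinder $Q_{2r}(x_1,t_1)$, the function $1-\exp(-kz(u))$ is then a nonnegative
supersolution. It is positive for $t<t_1$ and vanishes at $(x_1,t_1)$, which contradicts
\eqref{3.harnack}. Hence $\theta>g(c)\ge\inf g>0$ for all times.
\end{proof}

{\em Step 4: local entropy estimates.}
From now on, constants may depend on $\theta_-$. Let
$\delta_0=\min\{1/4,\kappa(\theta_-)/\alpha^2\}$ and choose $h\in C^\infty([0,1])$ with
$h''=1/(m+\delta_0)$. Then $2\le h''\le1/\delta_0$. For a constant $\bar c\in[0,1]$ and
a convex function $\Psi\in C^{1,1}_{\rm loc}((0,\infty))$, set
$$
  \eta=h(c)-h(\bar c)-h'(\bar c)(c-\bar c)+\Psi(\theta),\qquad
  \omega=\theta^2\Psi''(\theta).
$$
Equations \eqref{1.eq1}--\eqref{1.eq2} imply that
\begin{equation}\label{3.ent}
  \pa_t\eta+\diver\big((h'(c)-h'(\bar c))J+\Psi'(\theta)J_e\big)+D_\omega=0,
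\end{equation}
where
$$
  D_\omega=h''|\na c|^2+\alpha(mh''+\omega)\na c\cdot\na\ell
  +\omega(\kappa+\alpha^2m)|\na\ell|^2.
$$
Young's inequality gives three lower bounds:
\begin{align}
  D_1&=h''|J|^2-\alpha\delta_0h''J\cdot\na\ell+\kappa|\na\ell|^2
  \ge|J|^2+\frac\kappa2|\na\ell|^2
  \ge\frac1C\big(|\na c|^2+|\na\ell|^2\big),\label{3.D1}\\
  D_\omega&\ge|\na c|^2+|\na\ell|^2\qquad\mbox{if }\omega=(1+\alpha^2)/\kappa\le1,
  \label{3.D2}\\
  D_0&\ge|\na c|^2-\alpha^2|\na\ell|^2.\label{3.D3}
\end{align}

\begin{lemma}\label{lem.cacc}
Let $u$ be a smooth solution in $Q_{2r}$ with $0\le c\le1$ and $\theta\ge\theta_-$.
\begin{itemize}
\item[(i)] If $\theta\le\theta_+$, then $G(Q_r)\le C(\theta_+)E(u;Q_{2r})$.
\item[(ii)] If (H4) holds, then $G(Q_r)\le C$ and, for every $M>0$,
\begin{equation}\label{3.cacc}
  G(Q_r)\le CE(c;Q_{2r})
  +C\fint_{Q_{2r}}\big(1_{\{\theta<M\}}+r^2|\na\ell|^21_{\{\theta\ge M\}}\big).
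\end{equation}
Here $C$ depends neither on $M$ nor on an upper bound for $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\bar c,\bar\theta)$ be the mean of $u$ over $Q_{2r}$. We multiply \eqref{3.ent} by
$\zeta^2$, where $\zeta$ is a standard cutoff function between $Q_r$ and $Q_{2r}$.

For (i), take $\Psi=\theta/\bar\theta-1-\log(\theta/\bar\theta)$, so that $\omega=1$.
Then $0\le\eta\le C|u-\bar u|^2$, and the flux in \eqref{3.ent} is bounded by
$C|u-\bar u||\na u|$. The claim follows from \eqref{3.D1} and Young's inequality.

For (ii), let $\omega_0=\min\{1,(1+\alpha^2)/\kappa\}$. For $0<M\le\infty$, take
$$
  \Psi(\theta)=\int_\theta^M(s-\theta)\frac{\omega_0(s)}{s^2}ds
  \quad\mbox{if }\theta<M,\qquad\Psi(\theta)=0\quad\mbox{if }\theta\ge M.
$$
Then $\omega=\omega_01_{\{\theta<M\}}$, and (H4) gives
$0\le\Psi\le C1_{\{\theta<M\}}$. Since $\omega_0$ is nonincreasing,
$\theta|\Psi'|\le\omega$. As $\omega_0\kappa$ is bounded, the flux in \eqref{3.ent} is
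at most
$$
  C\big(|c-\bar c|+1_{\{\theta<M\}}\big)\big(|\na c|+|\na\ell|\big).
$$
Now \eqref{3.cacc} follows from \eqref{3.D1}--\eqref{3.D3} and Young's inequality. The
choice $M=\infty$ gives $G(Q_r)\le C$.
\end{proof}

{\em Step 5: upper bound for the temperature.}
The aim of this step is the following result.

\begin{proposition}\label{prop.up}
The temperature is bounded in $\overline\Omega\times[0,T^*)$.
\end{proposition}

We argue by contradiction. If the claim fails, there is a sequence of points
$(x_0,t_0)$ such that
$$
  \Theta:=\theta(x_0,t_0)=\max_{\overline\Omega\times[0,t_0]}\theta\to\infty.
$$
We omit the index. Constants are independent of it, and $o(1)$ refers to the limit
$\Theta\to\infty$. The times $t_0$ are bounded away from zero. We can therefore fix a
small $r_*>0$ such that all cylinders below, which have radii at most $4r_*$ and top
times in $[t_0-2r_*^2,t_0]$, lie in $\{t>0\}$. All balls are centered at $x_0$.

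Set $\vartheta=\theta/\Theta\le1$ and $\Lambda=\kappa(\Theta)$. By (H4),
$\Lambda\to\infty$, and there is $\mu\ge2$ such that $\theta\kappa'\le\mu\kappa$ for
$\theta\ge\theta_-$. Thus $a(\vartheta)=\kappa(\Theta\vartheta)/\Lambda$ satisfies
$\vartheta^\mu\le a\le1$ on the range of $\vartheta$, and $0\le a'\le2\mu$ on $[1/2,1]$.
In particular,
$$
  \vartheta^2/\kappa(\theta)\le\kappa(\theta)^{2/\mu-1}\Lambda^{-2/\mu}\le C\delta,
  \qquad\mbox{where }\delta:=\Lambda^{-2/\mu}.
$$
In the fast time $s=\Lambda t$, equation \eqref{1.eq2} becomes
\begin{equation}\label{3.fast}
  \pa_s\vartheta=\diver(a(\vartheta)\na\vartheta+f),\qquad
  f=-\alpha\vartheta J/\Lambda.
\end{equation}
The standard cylinders for this equation are
$P_r(t)=B_r\times(t-r^2/\Lambda,t]$. Since $|P_r|$ is comparable to $r^{d+2}/\Lambda$,
\begin{equation}\label{3.f}
  r^2\fint_{P_r(t)}\frac{|f|^2}{a}\le C\delta r^{-d}\int_{P_r(t)}|J|^2dxdt'.
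\end{equation}
We abbreviate
$$
  \bar\vartheta(t,r)=\fint_{P_r(t)}\vartheta,\qquad
  F(t,r)=E(\vartheta;P_r(t)),\qquad G(t,r)=G(Q_r(x_0,t)).
$$
Recall that $G(t,r)\le C$ by Lemma \ref{lem.cacc}.

\begin{lemma}\label{lem.step}
There exist $\tau\in(0,1/8]$ and $\eps_1,C_1>0$ such that the following holds for large
$\Theta$. Call $(t,r)$ {\rm good} if $\bar\vartheta(t,r)\ge3/4$ and $F(t,r)\le\eps_1$.
\begin{itemize}
\item[(i)] If $(t,r)$ is good, then
$F(t,\tau r)\le\frac14F(t,r)+C_1\delta G(t,r)$.
\item[(ii)] If $(t',r)$ is good for all $t'\in[t-r^2,t]$, then
$G(t,\tau r)\le\frac14G(t,r)+C_1F^*$, where $F^*=\sup_{t'\in[t-r^2,t]}F(t',r)$.
\end{itemize}
\end{lemma}

\begin{proof}
We write $F=F(t,r)$, $G=G(t,r)$, and $\bar\vartheta=\bar\vartheta(t,r)$.

(i) Let $v=\vartheta-\bar\vartheta$. Testing \eqref{3.fast} with $\zeta^2v$ and using
$a\le1$, we obtain
\begin{equation}\label{3.th}
  \sup_{t'}\fint_{B_{r/2}}v(\cdot,t')^2+r^2\fint_{P_{r/2}(t)}a|\na\vartheta|^2
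  \le CF+Cr^2\fint_{P_r(t)}\frac{|f|^2}{a},
\end{equation}
where the supremum is taken over the time interval of $P_{r/2}(t)$. By \eqref{3.f}, the
right-hand side is at most $C(F+\delta G)$.

The truncation $\tilde v=\max\{\vartheta,1/2\}-\bar\vartheta$ satisfies
$|\tilde v|\le|v|\le4|\tilde v|$ and $|\na\tilde v|^2\le Ca|\na\vartheta|^2$. With
$p_0=\min\{4,2+4/d\}$, the parabolic Sobolev inequality for $\tilde v$ gives
$$
  \fint_{P_{r/2}(t)}v^4\le\fint_{P_{r/2}(t)}|v|^{p_0}\le C(F+\delta G)^{p_0/2}.
$$
We apply Lemma \ref{lem.lin} to \eqref{3.fast} in $P_{r/2}(t)$, with
$\bar A=a(\bar\vartheta)$, $g=f$, and
$N=\int_{\bar\vartheta}^\vartheta(a(\xi)-a(\bar\vartheta))d\xi$. Since $|N|\le Cv^2$,
this yields
\begin{equation}\label{3.i}
  F(t,\tau r)\le C\tau^2F+C_\tau\big((F+\delta G)^{p_0/2}+\delta G\big).
\end{equation}

(ii) We cover $Q_{r/2}=Q_{r/2}(x_0,t)$ by at most $2\Lambda$ cylinders $P_{r/2}(t')$
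with $t'\in[t-r^2/4,t]$. For $\Lambda\ge2$, each $P_r(t')$ is contained in
$Q_r(x_0,t)$. On each of these cylinders, we use Chebyshev's inequality as well as
\eqref{3.f} and \eqref{3.th}. Summation leads to
\begin{equation}\label{3.cold}
  \fint_{Q_{r/2}}1_{\{\vartheta<1/2\}}\le CF^*,\qquad
  r^2\fint_{Q_{r/2}}|\na\ell|^21_{\{\vartheta\ge1/2\}}\le C(F^*+\delta G).
\end{equation}
H\"older's inequality on the set $\{\vartheta<1/2\}$ then shows that
$$
  r^2\Big(\fint_{Q_{r/2}}|\na\ell|^q\Big)^{2/q}
  \le C(F^*+\delta G)+C(F^*)^{2/(d+2)}G.
$$
Moreover, $E(c;Q_{r/2})\le CG$. Indeed, Poincar\'e's inequality controls the
oscillation in space, while by \eqref{1.eq1}, a smoothly weighted spatial mean of $c$
varies in time by at most $Cr^{-d-1}\int_{Q_r}|J|\le CG^{1/2}$.

We apply Lemma \ref{lem.lin} to \eqref{1.eq1} in $Q_{r/2}$, with $\bar A=1$, $N=0$, and
$g=\alpha m\na\ell$, to estimate $E(c;Q_{2\tau r})$. We insert the result into
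\eqref{3.cacc} with radius $\tau r$ and $M=\Theta/2$, and we use \eqref{3.cold} once
more:
\begin{equation}\label{3.ii}
  G(t,\tau r)\le C\tau^2G+C_\tau\big(F^*+\delta G+(F^*)^{2/(d+2)}G\big).
\end{equation}
The lemma follows from \eqref{3.i} and \eqref{3.ii} if we choose first $\tau$ small,
then $\eps_1$ small, and finally $\Theta$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.up}]
The function $\varphi(r)=1-\bar\vartheta(t_0,r)$ is continuous and tends to zero as
$r\to0$. Since $\int_\Omega\theta dx$ is conserved, $\varphi(r_*)\ge1-C/\Theta$. Let
$\eps_0\in(0,1/2)$ be a small constant, to be fixed below. For large $\Theta$, there is
$R\in(0,r_*/2)$, depending on $\Theta$, such that
\begin{equation}\label{3.R}
  \varphi(2R)=\eps_0.
\end{equation}
Let $r_k=\tau^kR$. We derive incompatible upper and lower bounds for $\varphi(r_k)$.

{\em Upper bound.} Define
$$
  I_k=\big[t_0-\min\{2r_k^2,R^2/\Lambda\},t_0\big],\quad
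  F_k=\sup_{t\in I_k}F(t,r_k),\quad G_k=\sup_{t\in[t_0-r_k^2,t_0]}G(t,r_k).
$$
Note that $I_{k+1}\subset I_k\cap[t_0-r_k^2,t_0]$. Let $k_1$ be the first index with
$2r_k^2\le R^2/\Lambda$. Then $k_1\to\infty$ and $k_1\le C\log\Lambda$.

We claim that $(t,r_k)$ is good for all $k$ and all $t\in I_k$. For $t\in I_0$, we have
$P_R(t)\subset P_{2R}(t_0)$. Thus \eqref{3.R} gives $F_0\le C\eps_0$ and
$1-\bar\vartheta(t,R)\le C\eps_0$. As long as the claim holds, Lemma \ref{lem.step}
shows that
\begin{align*}
  F_{k+1}&\le\tfrac14F_k+C_1\delta G_k&&\mbox{for }k\ge0,\\
  G_{k+1}&\le\tfrac14G_k+C_1F_k&&\mbox{for }k\ge k_1.
\end{align*}
The first inequality and the bound $G_k\le C$ yield
$F_k\le C4^{-k}\eps_0+C\delta$. For $k\ge k_1$, the numbers
$X_k=F_k+\delta^{1/2}G_k$ satisfy
$$
  X_{k+1}\le\big(\tfrac14+C_1\delta^{1/2}\big)X_k\le\tfrac12X_k,\qquad
  X_{k_1}\le C4^{-k_1}\eps_0+C\delta^{1/2}=o(1).
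$$
Since $k_1\delta^{1/2}=o(1)$, we conclude that
\begin{equation}\label{3.sum}
  \sum_{j\ge k}F_j^{1/2}\le C2^{-k}\eps_0^{1/2}+o(1),
\end{equation}
where the sum runs up to and including the first index at which the claim fails, if
there is one. Furthermore,
$|\bar\vartheta(t,r_{j+1})-\bar\vartheta(t,r_j)|\le CF_j^{1/2}$ for $t\in I_j$. At a
first failing index $k$, we would therefore have
$$
  F_k^{1/2}+1-\bar\vartheta(t,r_k)\le C\eps_0^{1/2}+o(1)\quad\mbox{for }t\in I_k.
$$
We fix $\eps_0$ so small that this makes $(t,r_k)$ good for large $\Theta$. The claim is
proved, and \eqref{3.sum} holds for the infinite sum. Since $\varphi(r_j)\to0$ as
$j\to\infty$, it follows that
\begin{equation}\label{3.upper}
  \varphi(r_k)\le C2^{-k}+o(1).
\end{equation}

{\em Lower bound.} Let $w=\Phi(\vartheta)$, where
$\Phi(\vartheta)=\frac14-(\vartheta-\frac12)_+^2$. Then
$(1-\vartheta)/4\le w\le1-\vartheta$. The coefficient
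$\tilde a=a(\max\{\vartheta,1/2\})$ lies in $[2^{-\mu},1]$, and \eqref{3.fast} implies
that
$$
  \pa_sw-\diver\big(\tilde a\na w+\Phi'(\vartheta)f\big)
  =2\cdot1_{\{\vartheta>1/2\}}\big(a|\na\vartheta|^2+f\cdot\na\vartheta\big)
  \ge-2^\mu|f|^2.
$$
Let $w_2$ solve
$$
  \pa_sw_2-\diver\big(\tilde a\na w_2+\Phi'(\vartheta)f\big)=-2^\mu|f|^2
  \quad\mbox{in }P_{4R}(t_0),
$$
with no flux through $\pa\Omega$ and zero data on the rest of the parabolic boundary.
By \eqref{3.f}, $R^2\fint_{P_{4R}(t_0)}|f|^2\le C\delta$. The energy estimate for the
source in divergence form and the $L^1$ estimate for the other source give
$\fint_{P_{4R}(t_0)}|w_2|\le C(\delta^{1/2}+\delta)=o(1)$.

The function $w_1=w-w_2$ is a supersolution to $\pa_sw_1=\diver(\tilde a\na w_1)$, and
it is nonnegative by the maximum principle. Let $\sigma=\eps_0/2$ and remove from
$P_{2R}(t_0)$ the last fraction $\sigma$ of its time interval. By \eqref{3.R}, the mean
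of $w_1$ over the remaining set is at least $\eps_0/8-o(1)$. By \eqref{3.harnack},
there is a constant $\eps_2>0$ such that, for large $\Theta$, we have $w_1\ge\eps_2$ in
$P_{r_k}(t_0)$ whenever $\tau^{2k}\le\sigma$. For each such fixed $k$,
$$
  \varphi(r_k)\ge\fint_{P_{r_k}(t_0)}w\ge\eps_2-o(1).
$$
As $\eps_2$ is independent of $k$, this contradicts \eqref{3.upper} for large $k$.
\end{proof}

{\em Step 6: a Liouville theorem.}
In this step, $u$ denotes an arbitrary smooth solution to \eqref{1.A} in
$\R^d\times(-\infty,0]$ with values in $[0,1]\times[\theta_-,\theta_+]$. Constants may
depend on $\theta_\pm$.

\begin{lemma}\label{lem.eps}
There exists $\eps>0$ such that $E(u;Q_r)\le\eps$ implies that $|\na u|\le C/r$ in
$Q_{r/4}$.
\end{lemma}

\begin{proof}
Consider a cylinder $Q_\rho$, and let $\bar u$ be the mean of $u$ over $Q_\rho$ and
$E=E(u;Q_\rho)$. We apply Lemma \ref{lem.lin} in $Q_{\rho/2}$ with $\bar A=A(\bar u)$,
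$N=0$, and $g=(A(u)-\bar A)\na u$. By H\"older's inequality, Lemma \ref{lem.cacc}~(i),
and the boundedness of $u$,
$$
  \rho^2\Big(\fint_{Q_{\rho/2}}|g|^q\Big)^{2/q}
  \le C\Big(\fint_{Q_\rho}|u-\bar u|^{d+2}\Big)^{2/(d+2)}G(Q_{\rho/2})
  \le CE^{1+2/(d+2)}.
$$
Hence $E(u;Q_{\tau\rho})\le(C\tau^2+C_\tau E^{2/(d+2)})E\le E/4$, if first $\tau$ and
then $E$ are small enough. We iterate this inequality at every point of $Q_{r/2}$,
starting with $\rho=r/2$. Campanato's criterion gives a scale-invariant H\"older bound
for $u$ in $Q_{r/2}$. The gradient bound now follows from the Schauder estimate for the
linear parabolic system with the H\"older continuous coefficient $A(u)$.
\end{proof}

We also need a compactness property. Consider any sequence of rescalings
$u(x_k+\rho_kx,t_k+\rho_k^2t)$ with $t_k\le0$. By Lemma \ref{lem.cacc}~(i), their
gradients are bounded in $L^2(Q_\rho(0,0))$ for every $\rho$. By the Aubin--Lions lemma,
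a subsequence converges in $L^2(Q_\rho(0,0))$, for every $\rho$, to a weak solution
$u_\infty=(c_\infty,\theta_\infty)$ with locally square integrable gradient.

\begin{proposition}\label{prop.liou}
The solution $u$ is constant.
\end{proposition}

\begin{proof}
Suppose not. After a translation and a restriction to earlier times, we may assume that
$\na u(0,0)\neq0$. By Lemma \ref{lem.eps},
\begin{equation}\label{3.big}
  E(u;Q_r(0,0))>\eps\quad\mbox{for all large }r.
\end{equation}
Let $\mathcal K$ be the closure of the range of $u$.

{\em We show first that $\mathcal K\subset\mathcal S$.} Suppose that
$c(x_k,t_k)\to0$. The function $r\mapsto E(u;Q_r(x_k,t_k))$ is continuous and vanishes
as $r\to0$. As $r\to\infty$, its difference from $E(u;Q_r(0,0))$ tends to zero. Thus it
takes the value $\eps/2$ at some radius $\rho_k$. The corresponding rescalings have a
limit $u_\infty$ with $E(u_\infty;Q_1)=\eps/2$.

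By Lemma \ref{lem.eps} and its proof, the convergence is uniform in $Q_{1/4}$, and
$u_\infty$ is smooth there by parabolic regularity. The function $c_\infty\ge0$ solves
\eqref{3.lin} and vanishes at $(0,0)$. The strong maximum principle gives $c_\infty=0$
in $Q_{1/4}$.

To extend this identity, fix $\rho\ge1$ and set
$$
  \zeta=(1-|x|/\rho)_+,\qquad v=\log(1+c_\infty/\xi),\qquad
  Y(t)=\int_{\R^d}\zeta^2v\,dx,
$$
where $\xi>0$. The test function $\zeta^2/(c_\infty+\xi)$ in \eqref{3.lin} yields
$$
  Y'\ge\frac12\int_{\R^d}\zeta^2|\na v|^2dx-\psi(t),\qquad
  \psi=C\int_{\R^d}\big(|\na\zeta|^2+\zeta^2|b|^2\big)dx.
$$
The function $\psi$ is integrable on bounded intervals and independent of $\xi$. Hence
$Z(t)=Y(t)-\int_t^0\psi$ is nondecreasing. For $-1/16<t<0$, the function $v$ vanishes
in $B_{1/4}$, so the weighted Poincar\'e inequality \cite{Mos64} gives
$Z'\ge C_\rho^{-1}Y^2\ge C_\rho^{-1}Z_+^2$. As $Z$ is finite up to $t=0$, it follows
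that $Z(t)\le C_\rho/|t|$ on this interval. Consequently, $Y(t)$ is bounded uniformly
in $\xi$ for every $t<0$. The limit $\xi\to0$ shows that $c_\infty=0$ a.e.\ in
$B_\rho\times(-\infty,0)$.

Since $\rho$ is arbitrary, $c_\infty\equiv0$. Then $\theta_\infty$ is a bounded ancient
solution to $\pa_t\theta=\diver(\kappa(\theta)\na\theta)$ and hence constant. This
contradicts $E(u_\infty;Q_1)=\eps/2$. Thus $\inf c>0$, and the same argument for $1-c$
gives $\sup c<1$.

{\em We now touch $\mathcal K$ by a convex curve.} Choose the sign and the function $z$
according to Lemma \ref{lem.touch}, and let $z_0=\min_{\mathcal K}z$. By compactness,
there is $z_1>z_0$ such that $g''>0$ on $\mathcal K\cap\{z\le z_1\}$. By Lemma
\ref{lem.super}, for large $k$ the function
$$
  w=e^{-kz_0}-\exp\big(-k\min\{z(u),z_1\}\big)
$$
is a bounded weak supersolution to $\pa_tw=\diver(\lambda_\mp(u)\na w)$, and
$\inf w=0$. For fixed $\sigma$, the right-hand side of \eqref{3.harnack} with
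$(x,t)=(0,0)$ tends to zero as $r\to\infty$. Since $\sigma$ is arbitrary and $w$ is
bounded, $\fint_{Q_r(0,0)}w\to0$.

Let $u_\infty$ be a limit of $u(\rho_kx,\rho_k^2t)$ with $\rho_k\to\infty$. Then
$z(u_\infty)=z_0$ a.e., that is, $\theta_\infty=g(c_\infty)$ for a single $\pm$-curve.
Hence $\pa_iu_\infty=\pa_ic_\infty\,e_\pm(u_\infty)$, and \eqref{1.eq1} reduces to
$$
  \pa_tc_\infty=\diver\big(\lambda_\pm(u_\infty)\na c_\infty\big).
$$
This scalar equation is uniformly parabolic, so $c_\infty$ and
$\theta_\infty=g(c_\infty)$ are constant. This contradicts \eqref{3.big}.
\end{proof}

{\em Step 7: gradient bound and large-time behavior.}
We return to the maximal solution. By Propositions \ref{prop.low} and \ref{prop.up}, it
takes values in the compact set $[0,1]\times[\theta_-,\theta_+]\subset\mathcal U$.
Suppose that $\na u$ is unbounded. Then there are points $(x_k,t_k)$, with $t_k$
bounded away from zero, such that
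$$
  M_k:=|\na u(x_k,t_k)|=\max_{\overline\Omega\times[0,t_k]}|\na u|\to\infty.
$$
The functions $u_k(x,t)=u(x_k+x/M_k,t_k+t/M_k^2)$ solve \eqref{1.A} in
$M_k(\Omega-x_k)\times(-M_k^2t_k,0]$ and satisfy $|\na u_k|\le1=|\na u_k(0,0)|$. Since
their fluxes are bounded, they are uniformly H\"older continuous in time. Moreover,
$\pa_tu_k-A(u_k)\Delta u_k$ is uniformly bounded, and $\pa_\nu u_k=0$.

After freezing the coefficient and making it triangular, the local $L^r$ estimates for
the heat equation with Neumann conditions \cite[Chap.~IV]{LSU68} apply. They bound
$\pa_tu_k$ and $D^2u_k$ locally in $L^r$ for every $r<\infty$, up to the boundary.
Therefore, a subsequence of $(u_k,\na u_k)$ converges locally uniformly. The limit is an
ancient solution either in $\R^d$ or in a half-space with Neumann conditions. In the
second case, we extend it by even reflection. By parabolic regularity, we obtain a
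smooth solution in $\R^d\times(-\infty,0]$ whose gradient has norm one at the origin.
This contradicts Proposition \ref{prop.liou}.

Hence $\na u$ is bounded in $\overline\Omega\times[0,T^*)$, and Step 1 shows that
$T^*=\infty$.

Finally, let $\bar u=(\bar c,\bar\theta)$ be the conserved mean of $u$ over $\Omega$.
We integrate \eqref{3.ent} over $\Omega$ with
$\Psi=\theta/\bar\theta-1-\log(\theta/\bar\theta)$. On the range of $u$, the function
$\eta$ is comparable to $|u-\bar u|^2$. By \eqref{3.D1} and Poincar\'e's inequality,
$$
  \frac{d}{dt}\int_\Omega\eta\,dx\le-\frac1C\int_\Omega|\na u|^2dx
  \le-\frac1{C'}\int_\Omega\eta\,dx.
$$
Thus $u-\bar u$ decays exponentially in $L^2(\Omega)$. Interpolation with the gradient
bound gives exponential decay in $L^\infty(\Omega)$. The proof of Theorem
\ref{thm.main} is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

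\section{Proof of Theorem \ref{thm.crit}}\label{sec.crit}

Hypothesis (H4) was used only in Lemma \ref{lem.cacc}~(ii) and in Step 5. Steps 1--3
therefore remain valid under (H1)--(H3), and they give the maximal solution and the
lower bound for $\theta$. Steps 6--7 use Lemma \ref{lem.cacc}~(i), but not part (ii),
and the only information they need from Step 5 is an upper bound for $\theta$. If such a
bound is assumed, these steps apply without change. They yield $T^*=\infty$, the
gradient bound, and the exponential convergence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ama90} H.~Amann. Dynamic theory of quasilinear parabolic equations. II.
Reaction-diffusion systems. {\em Differential Integral Equations} 3 (1990), 13--75.

\bibitem{Bot11} D.~Bothe. On the Maxwell--Stefan approach to multicomponent diffusion.
In: {\em Parabolic Problems}, Progr. Nonlinear Differential Equations Appl. 80,
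pp.~81--93. Birkh\"auser, Basel, 2011.

\bibitem{Bot26a} D.~Bothe. Global strong solutions for Maxwell--Stefan diffusion with
additive friction coefficients. Preprint, 2026. arXiv:2609.06732.

\bibitem{Bot26b} D.~Bothe. Global strong solutions for the ternary Maxwell--Stefan
diffusion system. Preprint, 2026. arXiv:2610.00162.

\bibitem{Bot26c} D.~Bothe. Global strong solutions for the affine Darken class of
Maxwell--Stefan diffusion systems. Preprint, 2026. arXiv:2610.00166.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older regularity
for solutions of a class of cross-diffusion systems with entropy structure.
{\em J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{CCS77} K.~Chueh, C.~Conley, and J.~Smoller. Positively invariant regions for
systems of nonlinear diffusion equations. {\em Indiana Univ. Math. J.} 26 (1977),
373--392.

\bibitem{FHKM22} J.~Fischer, K.~Hopf, M.~Kniely, and A.~Mielke. Global existence
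analysis of energy-reaction-diffusion systems. {\em SIAM J. Math. Anal.} 54 (2022),
220--267.

\bibitem{Geo26} S.~Georgiadis. Analysis of a nonisothermal Maxwell--Stefan system with
degenerate thermal conductivity. Preprint, 2026. arXiv:2606.13235.

\bibitem{GeJu24} S.~Georgiadis and A.~J\"ungel. Global existence of weak solutions and
weak--strong uniqueness for nonisothermal Maxwell--Stefan systems.
{\em Nonlinearity} 37 (2024), 075016.

\bibitem{GiSt82} M.~Giaquinta and M.~Struwe. On the partial regularity of weak
solutions of nonlinear parabolic systems. {\em Math. Z.} 179 (1982), 437--451.

\bibitem{Gio99} V.~Giovangigli. {\em Multicomponent Flow Modeling}. Birkh\"auser,
Boston, 1999.

\bibitem{GrMa62} S.~de Groot and P.~Mazur. {\em Non-Equilibrium Thermodynamics}.
North-Holland, Amsterdam, 1962.

\bibitem{HeJu21} C.~Helmer and A.~J\"ungel. Analysis of Maxwell--Stefan systems for
heat conducting fluid mixtures. {\em Nonlinear Anal. Real World Appl.} 59 (2021),
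103263. arXiv:2004.06440.

\bibitem{HuSa18} H.~Hutridurga and F.~Salvarani. Existence and uniqueness analysis of a
non-isothermal cross-diffusion system of Maxwell--Stefan type.
{\em Appl. Math. Lett.} 75 (2018), 108--113.

\bibitem{JuSt13} A.~J\"ungel and I.~V.~Stelzer. Existence analysis of Maxwell--Stefan
systems for multicomponent mixtures. {\em SIAM J. Math. Anal.} 45 (2013), 2421--2440.

\bibitem{LSU68} O.~Lady\v{z}enskaja, V.~Solonnikov, and N.~Ural'ceva. {\em Linear and
Quasi-Linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{Lax71} P.~Lax. Shock waves and entropy. In: {\em Contributions to Nonlinear
Functional Analysis}, pp.~603--634. Academic Press, New York, 1971.

\bibitem{LeNg06} D.~Le and T.~Nguyen. Everywhere regularity of solutions to a class of
strongly coupled degenerate parabolic systems. {\em Comm. Partial Differential
Equations} 31 (2006), 307--324.

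\bibitem{Mos64} J.~Moser. A Harnack inequality for parabolic differential equations.
{\em Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Tru68} N.~Trudinger. Pointwise estimates and quasilinear parabolic equations.
{\em Comm. Pure Appl. Math.} 21 (1968), 205--226.

\bibitem{Wie92} M.~Wiegner. Global solutions to a class of strongly coupled parabolic
systems. {\em Math. Ann.} 292 (1992), 711--727.

\end{thebibliography}

\end{document}
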